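\documentclass[aps,prd,onecolumn,nofootinbib,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\rI}{\mathrm{I}}
\newcommand{\rP}{\mathrm{P}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Optimal gravitational wave tests of general relativity that do not underestimate a post-Newtonian deviation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Parameterized tests of general relativity (GR) can return a post-Newtonian (PN) deviation far smaller than the one in the signal, because they omit the higher-order terms and the merger-ringdown changes that accompany it. We determine which tests have this defect and how to remove it. We allow higher-order terms of bounded relative size and an arbitrary merger-ringdown. For any GR waveform model, in the linear-signal approximation, exactly one template with the given leading term never underestimates the deviation. Its constraint is valid for all the allowed signals, scales inversely with the signal-to-noise ratio, and is optimal among all valid procedures. We also show that the standard tests gain precision over an inspiral-only analysis solely through an inspiral-merger-ringdown consistency statistic. For phasing models with a given set of free PN coefficients, we find the optimal template in closed form below a sharp cutoff frequency, and show that it is the same for every noise curve. With the 1.5PN model and relative coefficients of at most unit size, a valid dipole constraint is at most $14\%$ weaker than the single-term inspiral constraint. By contrast, every valid 2PN constraint is more than $30$ times weaker for a binary like GW150914, and more than $6$ times weaker for one like GW170608.
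\end{abstract}

\maketitle

\section{Introduction}

Each catalog of gravitational wave (GW) detections is now accompanied by a suite of tests of general relativity (GR)~\cite{GWTC4,GWTC5}. The parameterized tests in this suite bound a change in one post-Newtonian (PN) phase coefficient at a time~\cite{ppE,TIGER,FTI}. These bounds are often translated into limits on the couplings of specific theories~\cite{YYP,Perkins21,Wang}.

However, a modified theory also changes the higher PN orders and the merger-ringdown. Johnson-McDaniel \emph{et al.}~\cite{JM} studied the consequences with simulated observations. For a self-consistent waveform with a 2PN deviation $\delta\hat\varphi_4\simeq-14$, the TIGER and FTA (now FTI) tests returned $-1.3$ and $-2.0$. The authors conjectured that applying the dephasing to the whole signal, as in~\cite{Perkins21}, would also lead to underestimates. They left open how to constrain a PN coefficient reliably, and where to cut off an inspiral-only analysis.

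Later work has not settled these questions. Perkins and Yunes~\cite{PY} found that marginalizing over higher-order terms does not weaken the constraints obtained from GR signals. Checks in theories with dipole radiation also found the constraints to be stable~\cite{YYP,Perkins21,PY}. Neither finding guarantees a correct result for a given non-GR signal. Seymour, Golomb, and Chen~\cite{SGC} described the response of one test to another deviation geometrically, building on~\cite{CV,Vallisneri}, and evaluated it numerically. Other approaches vary many coefficients together~\cite{Kumar} or reconstruct the deviation with splines~\cite{Santos}. The latest LIGO-Virgo-KAGRA analyses still caution that their mappings to theories are not statistical constraints~\cite{GWTC4,GWTC5}.

Here we solve the problem for any convex set of possible signals with a given leading PN term, in the linear-signal approximation. We obtain three results.
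\begin{enumerate}
\item Exactly one template in the set never underestimates the leading coefficient, and no valid procedure gives a better constraint than this template does (Theorem~\ref{thm:opt}). This proves the conjecture of~\cite{JM} in the worst-case sense and supplies the missing method.
\item A TIGER or FTA estimate is the sum of an inspiral-only term and an independent inspiral-merger-ringdown (IMR) consistency term. A change in the merger-ringdown alone can set it to zero (Theorem~\ref{thm:imr}).
\item For phasing models with a given set of free PN coefficients, we find the optimal template, the sharp cutoff up to which it is independent of the detector, and bounds on the loss of precision that hold for every noise curve (Theorem~\ref{thm:pn}).
\end{enumerate}

The mathematical tools are classical. The minimum-norm principle behind Theorem~\ref{thm:opt} is that of robust matched filtering and minimax detection~\cite{Burnashev,Poor}, and the interval we use is of Pratt's type~\cite{Pratt}. The algebra in Theorem~\ref{thm:imr} is that of Chow's test~\cite{Chow}. The zero counting behind Theorem~\ref{thm:pn} goes back to P\'olya~\cite{Polya,KS}, and the oscillating residuals it implies were seen numerically in~\cite{SGC}. To our knowledge, these tools have not been used to obtain valid PN constraints, and the templates, thresholds, and bounds below are new. All our results are analytic.

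We describe the tests in Sec.~\ref{sec:tests} and the deviations in Sec.~\ref{sec:dev}. We give the results in Sec.~\ref{sec:results} and conclude in Sec.~\ref{sec:concl}. The Appendix proves the zero-counting lemma. We set $G=c=1$.

\section{Tests of GR}
\label{sec:tests}

We assume stationary Gaussian noise $n$ with power spectral density $S_n$. The inner product is $\langle a|b\rangle=4\,\mathrm{Re}\int\tilde a\tilde b^*S_n^{-1}df$, summed over detectors. In the linear-signal approximation~\cite{CV,Vallisneri}, the data are
\begin{equation}
d=h+J\theta+\beta B+n.
\label{eq:data}
\end{equation}
Here $h$ is a reference GR waveform, $\theta$ is the offset of the GR parameters from their reference values, and the columns of $J$ are the corresponding derivatives of $h$. The number $\beta$ is the leading PN deviation coefficient, and $B$ is the change in the waveform per unit $\beta$. We treat $\theta$ as unconstrained, and write $\Pi$ for the orthogonal projector onto the complement of the range of $J$.

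\subsection{Parameterized tests}

A parameterized test fits the data with a template $A$ in place of the unknown $B$. With flat priors, its posterior for $\beta$ is Gaussian, with mean and standard deviation
\begin{equation}
\hat\beta_A=\frac{\langle\Pi A|d-h\rangle}{\|\Pi A\|^2},\qquad \sigma_A=\frac{1}{\|\Pi A\|}.
\label{eq:est}
\end{equation}
Over noise realizations, $\hat\beta_A$ is Gaussian with standard deviation $\sigma_A$ and mean $r(A,B)\beta$, where
\begin{equation}
r(A,B):=\frac{\langle\Pi A|\Pi B\rangle}{\|\Pi A\|^2}
\label{eq:ratio}
\end{equation}
is the fraction of the deviation that the test recovers~\cite{CV,SGC}. Templates with the same $\Pi A$ define the same test.

\subsection{IMR consistency test}

We split the signal at a frequency $f_c$ into inspiral and postinspiral parts, labeled $\rI$ and $\rP$. We write $\Pi_\rI$ for the analog of $\Pi$ when only the inspiral is analyzed. When the Fisher matrices $\Gamma_X=J_X^TJ_X$ are invertible, the two parts give independent estimates $\hat\theta_X=\Gamma_X^{-1}J_X^T(d-h)_X$. Their difference and its covariance are
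\begin{equation}
\Delta\hat\theta=\hat\theta_\rI-\hat\theta_\rP,\qquad \Sigma=\Gamma_\rI^{-1}+\Gamma_\rP^{-1}.
\end{equation}
The usual IMR consistency test~\cite{IMR} examines the final mass and spin components of $\Delta\hat\theta$. We will need all its components.

\section{Deviations from GR}
\label{sec:dev}

\subsection{Completions of a PN term}

Let $v=(\pi Mf)^{1/3}$, where the redshifted total mass $M$ and the symmetric mass ratio $\eta$ are held at their reference values. The inspiral band is $v_1\le v\le v_2$, with $v_1>0$ and $v_2$ corresponding to $f_c$. For a frequency-domain phase $\psi$, define
\begin{equation}
T[\psi]:=\frac{48\eta}{5}v^5f^2\frac{d^2\psi}{df^2}=\frac{16\eta}{15}v^5D(D-3)\psi,\qquad D:=v\frac{d}{dv}.
\end{equation}
In the stationary phase approximation, $T$ of the full phase is $1/\dot f$ divided by its Newtonian value. The phase term $3\varphi_kv^{k-5}/(128\eta)$ gives $T=(k-5)(k-8)\varphi_kv^k/40$.

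Suppose the deviation first enters at $(k/2)$PN order. We allow the inspiral dephasing to be $\beta\psi_c$, where
\begin{equation}
T[\psi_c]=v^k\Bigl(1+\sum_{j\ge1}c_jv^j\Bigr),\qquad |c_j|\le\epsilon_j,
\label{eq:class}
\end{equation}
and $\psi_c=\psi_c'=0$ at $f_c$. The bounds $\epsilon_j$ are given, and $\sum_j\epsilon_jv^j$ has radius of convergence larger than $v_2$. Our main example is $\epsilon_j=R^{-j}$. Such bounds express the fact that all the corrections scale with the same coupling, as argued in~\cite{PY}. The $c_j$ may depend on the source and on $\beta$. Some bound is necessary, since otherwise the bracket in Eq.~\eqref{eq:class} could approximate zero arbitrarily well on the band.

We call $B$ a \emph{completion} of the PN term if $B_\rI=ih\psi_c$ for some allowed $c$. The postinspiral part $B_\rP$ is arbitrary. The set $\cK$ of completions is convex. The set $\Pi\cK$ is closed, since it is the sum of a compact set and a closed subspace.

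The usual templates are completions with $c=0$, and differ only in $B_\rP$. They include the TIGER template, the FTA template (with $f_c$ below its taper), the full-band power law of~\cite{Perkins21}, and, for $k=2$, the massive graviton dephasing. An inspiral-only analysis, as in~\cite{Wang}, is also included. Indeed, if we set
\begin{equation}
\vartheta:=\Gamma_\rI^{-1}J_\rI^TA_\rI
\label{eq:vartheta}
\end{equation}
and take $A_\rP=J_\rP\vartheta$, then $\Pi A=(\Pi_\rI A_\rI,0)$. (One uses the pseudoinverse here if $\Gamma_\rI$ is singular.) We write $u_c$ for this inspiral-only template with phase $\psi_c$, and $\sigma_\rI$ for the standard deviation of the single-term test $u_0$.

We call a template $A$ \emph{conservative} if $r(A,B)\ge1$ for all $B\in\cK$. We call a confidence set $C(d)$ \emph{valid} at level $1-\alpha$ if it contains $\beta$ with probability at least $1-\alpha$, for all $\beta$, all $\theta$, and all $B\in\cK$.

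\subsection{Parameter choices}
\label{ssec:family}

Theorems~\ref{thm:opt} and~\ref{thm:imr} hold for any GR waveform model. For the closed-form results, we use one effective detector and inspiral waveforms $\mathcal{A}f^{-7/6}e^{i\Psi}$. The free parameters are $\mathcal{A}$, the time and phase of coalescence, and the coefficients of $v^p$ in $T[\Psi]$ for $p$ in a finite list $\cG$. (An entry that appears twice also frees the coefficient of $v^p\ln v$.) The 1.5PN model of Cutler and Flanagan~\cite{CF}, with chirp mass, mass ratio, and spin-orbit parameter, has $\cG=\{0,2,3\}$.

For numerical values we use the two binaries of~\cite{JM}, with $M=72.2M_\odot$ (GW150914-like) and $M=19.9M_\odot$ (GW170608-like). We take the band from $20$~Hz to the usual cutoff $Mf_c=0.018$. The two bands then lie within $0.281\le v\le0.384$ and $0.183\le v\le0.384$, respectively.

\section{Results}
\label{sec:results}

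\subsection{Arbitrary waveform models}

Let $\Phi$ be the standard normal distribution function, and let $z_\alpha=\Phi^{-1}(1-\alpha)$. The following theorem holds for any convex set $\cK$ with $\Pi\cK$ closed. It therefore also covers amplitude corrections, higher modes, and partial knowledge of the merger.

\begin{theorem}
\label{thm:opt}
Suppose $0\notin\Pi\cK$. Let $B_*$ minimize $\|\Pi B\|$ over $\cK$, and write $\hat\beta_*$ and $\sigma_*$ for the results of the test with template $B_*$.
\begin{enumerate}
\item[(a)] The template $B_*$ is conservative.
\item[(b)] No other test with a template in $\cK$ is conservative. If $A\in\cK$ and $\Pi A\ne\Pi B_*$, then
\begin{equation}
(\sigma_A/\sigma_*)^2\le r(A,B_*)\le\sigma_A/\sigma_*<1.
\label{eq:under}
\end{equation}
\item[(c)] The interval
\begin{equation}
C_*=\bigl[\min(0,\hat\beta_*-z_\alpha\sigma_*),\ \max(0,\hat\beta_*+z_\alpha\sigma_*)\bigr]
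\label{eq:interval}
\end{equation}
is valid. For a GR signal, any valid confidence set $C$ and any $b\neq0$ satisfy
\begin{equation}
\Pr(b\notin C)\le\Phi(|b|/\sigma_*-z_\alpha),
\label{eq:NP}
\end{equation}
and $C_*$ attains equality for every $b\neq0$.
\item[(d)] Consider all tests of GR with false alarm probability at most $\alpha$. At each $|\beta|$, the test that rejects when $|\hat\beta_*|>z_{\alpha/2}\sigma_*$ has the largest worst-case detection probability over $\theta$, $B$, and the sign of $\beta$.
\end{enumerate}
\end{theorem}

\begin{proof}
A closed convex set in a Hilbert space has a unique element of least norm, so $\Pi B_*$ exists and is unique.

(a) For $B\in\cK$, the function $\|\Pi B_*+t(\Pi B-\Pi B_*)\|^2$ on $0\le t\le1$ is smallest at $t=0$. Its derivative there is nonnegative, which gives
\begin{equation}
\langle\Pi B_*|\Pi B\rangle\ge\|\Pi B_*\|^2.
\label{eq:var}
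\end{equation}

(b) The first inequality is Eq.~\eqref{eq:var} with $B=A$. The second is the Cauchy-Schwarz inequality. The third follows from the uniqueness of the minimizer.

(c) If $\beta>0$, then $\hat\beta_*$ has mean at least $\beta$ by (a). The interval misses $\beta$ only when $\hat\beta_*<\beta-z_\alpha\sigma_*$, which has probability at most $\alpha$. The case $\beta<0$ is symmetric, and $\beta=0$ is always covered.

Now let $C$ be valid, and let $s$ be a GR signal. The signal $s+b\,\Pi B_*$ has the form~\eqref{eq:data} with $\beta=b$, because $B_*-\Pi B_*$ lies in the range of $J$. For this signal, the event $b\notin C$ thus has probability at most $\alpha$. The two signals are a distance $|b|/\sigma_*$ apart, so the Neyman-Pearson lemma gives Eq.~\eqref{eq:NP} for $s$. For $s$, the estimate $\hat\beta_*$ has mean zero, so $C_*$ attains equality.

(d) By (a), the stated test has its lowest power at $B=B_*$. The worst-case power of any other test is at most its power against an equal mixture of the signals $s\pm\beta\,\Pi B_*$. The likelihood ratio of this mixture to $s$ is an increasing function of $|\hat\beta_*|$. The Neyman-Pearson lemma then shows that the stated test is the most powerful one against the mixture.
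\end{proof}

Thus a single signal, $B_*$, is underestimated by every other test with a template in $\cK$. For that signal, the nominal upper limit $\hat\beta_A+z_\alpha\sigma_A$ covers a true value $\beta>0$ with probability $\Phi(z_\alpha-[1-r(A,B_*)]\beta/\sigma_A)$. This tends to zero as the signal-to-noise ratio (SNR) grows. Part (c) shows that no method, Bayesian or otherwise, can improve on Eq.~\eqref{eq:interval} for GR signals without losing validity.

For the completions~\eqref{eq:class}, we can minimize over $B_\rP$ first. This gives $B_*=u_{c^*}$, where $c^*$ solves the convex problem
\begin{equation}
\sigma_*^{-1}=\min_{|c_j|\le\epsilon_j}\|\Pi_\rI(ih\psi_c)\|.
\label{eq:QP}
\end{equation}
The optimal procedure is therefore an ordinary one-parameter inspiral analysis with a different template.

An approximate solution of Eq.~\eqref{eq:QP} is enough. Let $t_j$ be the inspiral perturbation whose phase has $T=v^{k+j}$. For any trial template $A=u_c$, linearity gives
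\begin{equation}
r_{\min}(A):=\min_{B\in\cK}r(A,B)=r(A,u_0)-\sum_{j\ge1}\epsilon_j|r(A,t_j)|.
\label{eq:rmin}
\end{equation}
If $r_{\min}>0$, then Eq.~\eqref{eq:interval} with $\hat\beta_A/r_{\min}$ and $\sigma_A/r_{\min}$ is valid, by the proof of (c). Equation~\eqref{eq:under} also gives $\sigma_A\le\sigma_*\le\sigma_A/r_{\min}$, which bounds the distance from optimality.

Equation~\eqref{eq:rmin} shows that $u_0$ fails to be conservative as soon as it responds to any allowed higher-order term. A template for which $\Pi A$ has a nonzero postinspiral part also fails, since $B_\rP$ is arbitrary. This establishes the conjecture of~\cite{JM} for the worst allowed completion. It does not say that any particular theory is underestimated.

The hypothesis $0\notin\Pi\cK$ is necessary, since otherwise signals with every value of $\beta$ coincide with GR signals. It is also easy to check. Suppose the inspiral waveform has a nonvanishing amplitude and a phase that is a finite sum of powers and logarithms of $v$. If $0\in\Pi\cK$, then some $\psi_c$ agrees on the band with the derivative of the GR phase along some direction in parameter space. By analyticity they agree down to $v\to0$, so this direction has leading order $k$.

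Now take the 3.5PN model with chirp mass $\mathcal{M}$, mass ratio, and one aligned spin parameter. The $v^0$ coefficient of $T[\Psi]$ depends only on $\mathcal{M}$. The $v^2$ coefficient is proportional to $\mathcal{M}^{-1}\eta^{-2/5}(743/336+11\eta/4)$, whose $\eta$ derivative is negative for $\eta\le1/4$. The $v^3$ coefficient has a nonzero derivative with respect to the spin. Hence every GR direction has leading order $0$, $2$, or $3$, and $\sigma_*$ is finite for all other $k$.

Since $\cK$ scales with $h$, the width $\sigma_*$ is inversely proportional to the SNR, so there is no systematic floor. For a catalog with a common $\beta$, we can apply Theorem~\ref{thm:opt} to the product of the sets $\cK$, which allows a different completion for each event. The optimal combination is then the usual one, $\sigma^{-2}=\sum_i\sigma_{*,i}^{-2}$.

\subsection{Relation to the IMR consistency test}

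Above the inspiral, a change in a TIGER PN coefficient only shifts the time and phase of the waveform. The same is true for FTA, up to the width of its taper~\cite{FTI}. After subtracting this GR direction, these templates have $A_\rP=0$.

\begin{theorem}
\label{thm:imr}
Let $A=(A_\rI,0)$ be a completion with $c=0$ and $\Pi_\rI A_\rI\neq0$, and let $\Gamma_\rI$ and $\Gamma_\rP$ be invertible. Let $\hat\beta_\rI$ be the inspiral-only estimate, let $\vartheta$ be given by Eq.~\eqref{eq:vartheta}, and set $w=\sigma_A^2/\sigma_\rI^2$. Then
\begin{equation}
\sigma_A^{-2}=\sigma_\rI^{-2}+\vartheta^T\Sigma^{-1}\vartheta,\qquad
\hat\beta_A=w\hat\beta_\rI+\sigma_A^2\,\vartheta^T\Sigma^{-1}\Delta\hat\theta,
\label{eq:split}
\end{equation}
and $\hat\beta_\rI$ is independent of $\Delta\hat\theta$. For the completion $B_\lambda=(A_\rI,\lambda J_\rP\vartheta)$,
\begin{equation}
r(A,B_\lambda)=1-\lambda(1-w).
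\label{eq:lambda}
\end{equation}
\end{theorem}

\begin{proof}
Write $A=(\Pi_\rI A_\rI,0)+(J_\rI\vartheta,0)$. The first term is orthogonal to all vectors of the form $(J_\rI\theta_1,J_\rP\theta_2)$. It is therefore unchanged by $\Pi$, and $\hat\beta_\rI$ is independent of $\Delta\hat\theta$.

The projection of the second term is $(J_\rI(\vartheta-\gamma),-J_\rP\gamma)$, where $\gamma=(\Gamma_\rI+\Gamma_\rP)^{-1}\Gamma_\rI\vartheta$. We have $\Gamma_\rI(\vartheta-\gamma)=\Gamma_\rP\gamma=\Sigma^{-1}\vartheta$. Hence this projection has squared norm $\vartheta^T\Sigma^{-1}\vartheta$, and its inner product with $d-h$ is $\vartheta^T\Sigma^{-1}\Delta\hat\theta$. Inserting these into Eq.~\eqref{eq:est} gives Eq.~\eqref{eq:split}.

For $B_\lambda$, the means of $\hat\beta_\rI$ and $\Delta\hat\theta$ are $\beta$ and $(1-\lambda)\beta\vartheta$. Since $\sigma_A^2\vartheta^T\Sigma^{-1}\vartheta=1-w$, Eq.~\eqref{eq:lambda} follows.
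\end{proof}

All the precision that these tests gain over an inspiral-only analysis thus comes from an IMR consistency statistic. The postinspiral part of each signal $B_\lambda$ is that of a GR binary with shifted parameters. For $\lambda=1$, the inspiral and postinspiral estimates agree on average, and the test recovers only the fraction $w$ of the deviation. If $w<1$, it recovers nothing for $\lambda=1/(1-w)$. Both effects occur with no higher-order PN terms at all.

\subsection{Arbitrary noise curves}

We now use the models of Sec.~\ref{ssec:family}, with $k\notin\cG$. A noise curve is any positive continuous $S_n$ on the band. The amplitude direction is orthogonal to all phase perturbations. Each test is therefore a least-squares fit of the phase with weight $\mu=4|h|^2/S_n$. Define
\begin{equation}
Q(s):=\prod_{p\in\cG}(s-p),\qquad \cL\psi:=Q(D)\,T[\psi].
\end{equation}
The kernel $V$ of $\cL$ is precisely the space of GR phase perturbations, including time and phase shifts. Acting on a completion, $\cL$ gives
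\begin{equation}
\cL\psi_c=Q(k)v^kF_c(v),\qquad F_c(v):=1+\sum_{j\ge1}a_jc_jv^j,\qquad a_j:=\frac{Q(k+j)}{Q(k)}.
\label{eq:F}
\end{equation}
Fitting the GR parameters thus multiplies the $j$th correction by $a_j$. We also define
\begin{equation}
\Lambda(v):=\sum_{j\ge1}|a_j|\epsilon_jv^j,\qquad \bar c_j:=-\epsilon_j\sgn a_j.
\end{equation}
Then $F_c\ge F_{\bar c}=1-\Lambda$ for every allowed $c$. We exclude the trivial case $\Lambda\equiv0$, so $\Lambda$ is strictly increasing.

\begin{theorem}
\label{thm:pn}
\leavevmode
\begin{enumerate}
\item[(a)] Suppose $F_{c'}$ has no zero in $(v_1,v_2)$. For every noise curve and every $c$, there is a $\xi\in(v_1,v_2)$ with
\begin{equation}
r(u_{c'},u_c)=F_c(\xi)/F_{c'}(\xi).
\label{eq:mvt}
\end{equation}
In particular, the single-term test recovers the fraction $F_c(\xi)$.
\item[(b)] For every noise curve and every allowed $c$,
\begin{equation}
\sigma_\rI/\sigma_*\le\max_{[v_1,v_2]}|F_c|.
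\label{eq:price}
\end{equation}
\item[(c)] If $\Lambda(v_2)\le1$, then $u_{\bar c}$ is the optimal template of Theorem~\ref{thm:opt} for every noise curve, and
\begin{equation}
1-\Lambda(v_2)\le\sigma_\rI/\sigma_*\le1-\Lambda(v_1).
\label{eq:twosided}
\end{equation}
\item[(d)] If $\Lambda(v_2)>1$, then no fixed choice of $c'$ makes $u_{c'}$ conservative for all noise curves.
\item[(e)] If $\Lambda(v_1)\ge1$, then for every noise curve there is an allowed $c$ with $r(u_0,u_c)=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) This is part (i) of the Lemma in the Appendix, with $g=\psi_c$ and $\psi_A=\psi_{c'}$.

(b) Part (ii) of the Lemma, with $\psi_A=\psi_0$, gives $\|\Pi u_c\|\le\max|F_c|\,\|\Pi u_0\|$. By definition, $\sigma_*^{-1}\le\|\Pi u_c\|$.

(c) The function $F_{\bar c}=1-\Lambda$ is positive on $(v_1,v_2)$, and $F_c\ge F_{\bar c}$. By (a), $u_{\bar c}$ is conservative. This implies $0\notin\Pi\cK$, and Theorem~\ref{thm:opt}(b) then identifies $u_{\bar c}$ as the optimal template. The upper bound in Eq.~\eqref{eq:twosided} is (b) with $c=\bar c$. For the lower bound, (a) and the Cauchy-Schwarz inequality give $1-\Lambda(v_2)\le r(u_0,u_{\bar c})\le\sigma_\rI/\sigma_*$.

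(d) The function $F_{c'}$ is analytic and not identically zero. We can thus find a subinterval of the band on which $\Lambda>1$ and $F_{c'}\neq0$. There $F_0=1$ and $F_{\bar c}<0$, so $F_c/F_{c'}<0$ for one of the choices $c=0$ and $c=\bar c$. For a weight supported on this subinterval, (a) gives $r(u_{c'},u_c)<0$. By continuity, this remains true when a small positive weight is added on the whole band.

(e) The ratio $r(u_0,u_{t\bar c})$ is affine in $t$. It equals $1$ at $t=0$, and by (a) it equals $1-\Lambda(\xi)<0$ at $t=1$. It therefore vanishes for some $t\in(0,1)$.
\end{proof}

Parts (c) and (d) answer the question about the cutoff raised in~\cite{JM}. A conservative template that does not depend on the detector exists if and only if the cutoff satisfies $\Lambda(v_2)\le1$. For higher cutoffs, one has to solve Eq.~\eqref{eq:QP} for the detector in question.

Equation~\eqref{eq:mvt} also holds beyond the linear approximation. Consider a noise-free signal with dephasing $g$ of any size and any positive continuous amplitude $A_s(f)$. Fit it with GR parameters and a dephasing $b\,\psi_{c'}$, and let $\phi$ be the remaining phase difference. The likelihood depends on the phase parameters through $\int A_sf^{-7/6}S_n^{-1}\cos\phi\,df$. At an interior maximum, $\sin\phi$ is therefore orthogonal to $V$ and to $\psi_{c'}$, with a positive weight. If $|\phi|<\pi$ on the band, then $\sin\phi$ has the sign of $\phi$, and the Lemma gives
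\begin{equation}
b=\cL g(\xi)/\cL\psi_{c'}(\xi).
\label{eq:nonlinear}
\end{equation}
So, when $\Lambda(v_2)\le1$, the template $u_{\bar c}$ does not underestimate even a large deviation, provided the best fit stays within half a cycle of the signal.

\subsection{GW150914-like and GW170608-like cases}

We take $\cG=\{0,2,3\}$ and $\epsilon_j=R^{-j}$, and write $q=v/R$. Then $Q(s)=s(s-2)(s-3)$, and
\begin{equation}
H(q):=\sum_{i\ge0}Q(4+i)q^i=\frac{8-2q}{(1-q)^4}.
\end{equation}
Together with $Q(-2)=-40$, $Q(-1)=-12$, and $Q(1)=2$, this gives Table~\ref{tab:closed}.

\begin{table}[h]
\caption{\label{tab:closed}Closed-form results for the 1.5PN model. The template in the third column is optimal for every noise curve when $v_2\le q_kR$, where $\Lambda=1$ at $q=q_k$. The last column gives the corresponding cutoff frequency.}
\begin{ruledtabular}
\begin{tabular}{ccccc}
PN order ($k$) & $\Lambda$ & $T[\psi_{\bar c}]/v^k$ & $q_k$ & $Mf_c/R^3$\\
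\hline
$-1$ ($-2$) & $(12q+2q^3+q^6H)/40$ & $1-q+q^3+q^6/(1-q)$ & $0.647$ & $0.086$\\
$-0.5$ ($-1$) & $(2q^2+q^5H)/12$ & $1+q^2+q^5/(1-q)$ & $0.566$ & $0.058$\\
$0.5$ ($1$) & $q^3H/2$ & $1-q^3/(1-q)$ & $0.359$ & $0.015$\\
$2$ ($4$) & $H/8-1$ & $1-q/(1-q)$ & $0.168$ & $0.0015$
\end{tabular}
\end{ruledtabular}
\end{table}

\subsubsection{Dipole deviations}

For $k=-2$, the first few corrections are suppressed: $a_1=0.3$, $a_3=-0.05$, and $a_2=a_4=a_5=0$. The usual cutoff lies below the threshold whenever $R\ge0.6$. For $R=1$ we have $\Lambda(0.384)<0.1221$, so Eq.~\eqref{eq:twosided} gives
\begin{equation}
\sigma_*\le1.14\,\sigma_\rI
\end{equation}
for every binary and every noise curve. This suppression offers an explanation of the stability found for dipole theories in~\cite{YYP,Perkins21,PY}.

There is also an explicit dipole test that is valid for the full nonprecessing 3.5PN phasing. This phasing lies in the model with $\cG=\{0,2,3,4,5,6,6,7\}$, for any masses and aligned spins. For $R=1$ and $v\le0.384$, the first two nonzero terms of $\Lambda$ are less than $0.146v$ and $0.004v^3$. The remaining terms sum to less than $3\times10^{-4}$, since $Q(8+i)\le4Q(8)\binom{8+i}{8}$ and $Q(8)/Q(-2)=1/84$. Thus $\Lambda<0.06$, and Theorem~\ref{thm:pn}(c) applies. This test has more free parameters than the physical model, so it is valid for that model but need not be optimal.

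\subsubsection{2PN deviations}

For $k=4$, the corrections are amplified:
\begin{equation}
F_c=1+3.75\,c_1v+9\,c_2v^2+17.5\,c_3v^3+30\,c_4v^4+47.25\,c_5v^5+\cdots.
\end{equation}
For $R=1$, the threshold cutoff is about twelve times lower than the usual one. Moreover, $\Lambda(v_1)\ge\Lambda(0.183)>1.14$ for both binaries. By Theorem~\ref{thm:pn}(e), for every noise curve there is an allowed nonzero 2PN deviation that the single-term test reports as zero. For the heavier binary, this remains true if we forbid the half-order correction by setting $\epsilon_1=0$, since then $\Lambda(v_1)>1.4$.

We now bound the best valid constraint using Eq.~\eqref{eq:price}. For the GW150914-like band, take $c=(-1,-0.425,1,0,\dots)$, so that
\begin{equation}
F_c=1-3.75v-3.825v^2+17.5v^3.
\end{equation}
This function is convex on the band, with $F_c(0.281)=0.0325$ and $F_c(0.384)=-0.0131$. At $v=0.35$ it has the value $-0.0308$ and the slope $0.0038$. The endpoint values bound it from above and this tangent bounds it from below, so $|F_c|<0.033$.

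For the GW170608-like band, take $c=(-1,-1,1,1,0.6,0,\dots)$. Again $F_c$ is convex on the band, with $F_c(0.183)=0.1591$ and $F_c(0.384)=0.1128$. At $v=0.3$ it has the value $-0.1506$ and the slope $-0.0368$, so $|F_c|<0.16$.

Hence, for every noise curve and every $R\le1$ for which the completions are defined,
\begin{equation}
\sigma_*>30\,\sigma_\rI\quad\text{(GW150914-like)},\qquad
\sigma_*>6\,\sigma_\rI\quad\text{(GW170608-like)}.
\end{equation}
By Theorem~\ref{thm:opt}(c), these limits apply to every valid method. By Theorem~\ref{thm:imr}, the factors are at least as large when one compares with a TIGER-type test that also uses the postinspiral signal.

Finally, we consider a simplified version of the modified energy flux used in~\cite{JM}. Multiply the Newtonian flux by $1+y$, with $y=\kappa v^4$. The dephasing then has $T=-y/(1+y)$, with leading coefficient $\beta=-\kappa$. Since $D=4y\,d/dy$, Eq.~\eqref{eq:nonlinear} shows that the single-term 2PN test returns
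\begin{equation}
\frac{b}{\beta}=\frac{1-26y+21y^2}{(1+y)^4}
\end{equation}
at some value of $y$ in the band. This ratio is negative for $0.04\le y\le1.19$, and is less than $0.45$ for all $y\ge0.04$. A flux change of only $4\%$ can thus cancel the test. The larger deviation in~\cite{JM} corresponds to $\kappa\simeq64$, so $y\gtrsim0.4$ throughout the band. This illustrates a mechanism for the underestimate found there. It does not reproduce those results, which used a full IMR model and bounded priors.

\section{Summary and conclusions}
\label{sec:concl}

We have shown that the underestimates seen in~\cite{JM} are a general property of parameterized tests. Given a convex set of completions of a PN term, every template in the set except one underestimates some allowed signal. The exception is the completion that is hardest to distinguish from GR. Using it in an otherwise standard analysis gives a valid constraint that scales inversely with the SNR, and no valid method does better for GR signals.

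We also identified two separate causes of the underestimates. First, TIGER and FTA draw part of their precision from an IMR consistency statistic, which a modified merger can shift freely. Second, fitting the GR parameters rescales each higher-order term by $Q(k+j)/Q(k)$. For the first few corrections, this factor is small for a dipole deviation and large for a 2PN deviation. The stability reported for dipole theories and the failure found at 2PN are therefore compatible.

Our results have three main limitations. Theorems~\ref{thm:opt} and~\ref{thm:imr} use the linear-signal approximation, and the optimality statements ignore prior boundaries such as $\eta\le1/4$. The factors $1.14$, $6$, and $30$ are proved for the 1.5PN model, and will differ for models in which a few physical parameters fix many PN coefficients. For such models one has to solve Eq.~\eqref{eq:QP} numerically, which we have not done. Finally, every constraint depends on the assumed bounds $\epsilon_j$, so these should be quoted along with it.

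The natural next step is to solve Eq.~\eqref{eq:QP} with current waveform models and apply the resulting templates to the simulated observations of~\cite{JM} and to detected events. This needs only the overlaps between PN phase terms and the derivatives of the GR waveform, and Eq.~\eqref{eq:rmin} certifies the result.

\appendix*

\section{Counting zeros}

Up to a constant, $\cL=v^5\prod_{i=1}^N(D-s_i)$. Here $N=|\cG|+2=\dim V$, and the $s_i$ are $0$, $3$, and $p-5$ for $p\in\cG$. Write $L_m=\prod_{i=1}^m(D-s_i)$, with $L_0=1$. Since $(D-s)g=v^{s+1}\,d(v^{-s}g)/dv$, Rolle's theorem applies to each factor. This gives the following fact.

(R) Suppose a smooth function $g$ has $m+1$ zeros in $[v_1,v_2]$, counted with multiplicity and not all at the same endpoint, where $m\le N$. Then $L_mg$ has a zero in $[v_1,v_2]$, which can be taken to be interior if $m\ge1$.

\begin{lemma}
Let $g$ and $\psi_A$ be smooth on $[v_1,v_2]$, with $\cL\psi_A\neq0$ on $(v_1,v_2)$. Let $\mu$ be a positive continuous weight, and let $U=V\oplus\mathrm{span}(\psi_A)$.
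\begin{enumerate}
\item[(i)] Let $\phi=g-b\,\psi_A-e_0$ with $e_0\in V$. Let $\tilde\phi$ be continuous, with the same sign as $\phi$ at every point. If $\int e\,\tilde\phi\,\mu\,df=0$ for all $e\in U$, then $b=\cL g(\xi)/\cL\psi_A(\xi)$ for some $\xi\in(v_1,v_2)$.
\item[(ii)] If $|\cL g|\le\delta\,|\cL\psi_A|$ on the band, then $\mathrm{dist}(g,V)\le\delta\,\mathrm{dist}(\psi_A,V)$ in the norm with weight $\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $E_m=\ker L_{m+1}$ for $0\le m<N$, and set $E_N=U$. These spaces are nested, $\dim E_m=m+1$, and $E_{N-1}=V$.

We first show by induction that a nonzero $e\in E_m$ cannot have $m+1$ zeros as in (R). For $m=0$, $e$ is a multiple of $v^{s_1}$ and has no zeros. For $m\ge1$, $L_me$ is a constant multiple of $v^{s_{m+1}}$ if $m<N$, and of $v^{-5}\cL\psi_A$ if $m=N$. By (R) it has an interior zero, so the constant vanishes. Then $e\in E_{m-1}$, and it has too many zeros for that space.

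Now take any $m\le N$ distinct interior points. By counting dimensions, some nonzero $e\in E_m$ vanishes at all of them. These zeros are simple and $e$ has no others, so $e$ changes sign exactly at these points.

(i) Suppose $\phi$ has at most $N$ distinct zeros. Then it changes sign at $m\le N$ interior points, and we can choose $e\in E_m\subset U$ that changes sign exactly there. The product $e\,\tilde\phi$ has one sign and vanishes at only finitely many points, which contradicts the hypothesis. So $\phi$ has at least $N+1$ distinct zeros. By (R), $\cL\phi(\xi)=\cL g(\xi)-b\,\cL\psi_A(\xi)=0$ at some interior point $\xi$.

(ii) Let $\phi_A$ be the residual of $\psi_A$ after orthogonal projection onto $V$. It is a nonzero element of $U$, so it has at most $N$ distinct zeros. It is orthogonal to $V$, so the argument in (i) shows that it changes sign at least $N$ times. It therefore has exactly $N$ zeros $z_1,\dots,z_N$.

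A nonzero element of $V$ cannot vanish at all these points. Hence there is an $e_0\in V$ such that $\tilde g=g-e_0$ vanishes at every $z_i$. Fix any other point $v$ in the band, and let $\lambda=\tilde g(v)/\phi_A(v)$. The function $\tilde g-\lambda\phi_A$ has $N+1$ distinct zeros, so (R) gives $\lambda=\cL g(\xi)/\cL\psi_A(\xi)$ at some interior point $\xi$. Thus $|\tilde g|\le\delta\,|\phi_A|$ on the whole band, and $\mathrm{dist}(g,V)\le\|\tilde g\|\le\delta\,\|\phi_A\|$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{GWTC4} LIGO Scientific, Virgo, and KAGRA Collaborations, GWTC-4.0: Tests of General Relativity. II. Parameterized Tests, arXiv:2603.19020.
\bibitem{GWTC5} LIGO Scientific, Virgo, and KAGRA Collaborations, GWTC-5.0: Tests of General Relativity, arXiv:2607.19293.
\bibitem{ppE} N.~Yunes and F.~Pretorius, Phys. Rev. D \textbf{80}, 122003 (2009).
\bibitem{TIGER} M.~Agathos \emph{et al.}, Phys. Rev. D \textbf{89}, 082001 (2014).
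\bibitem{FTI} A.~K.~Mehta \emph{et al.}, arXiv:2203.13937.
\bibitem{YYP} N.~Yunes, K.~Yagi, and F.~Pretorius, Phys. Rev. D \textbf{94}, 084002 (2016).
\bibitem{Perkins21} S.~E.~Perkins, R.~Nair, H.~O.~Silva, and N.~Yunes, Phys. Rev. D \textbf{104}, 024060 (2021).
\bibitem{Wang} H.-T.~Wang \emph{et al.}, Phys. Rev. D \textbf{104}, 024015 (2021).
\bibitem{JM} N.~K.~Johnson-McDaniel, A.~Ghosh, S.~Ghonge, M.~Saleem, N.~V.~Krishnendu, and J.~A.~Clark, arXiv:2109.06988.
\bibitem{PY} S.~Perkins and N.~Yunes, arXiv:2201.02542.
\bibitem{SGC} B.~C.~Seymour, J.~Golomb, and Y.~Chen, arXiv:2602.17524.
\bibitem{CV} C.~Cutler and M.~Vallisneri, Phys. Rev. D \textbf{76}, 104018 (2007).
\bibitem{Vallisneri} M.~Vallisneri, Phys. Rev. D \textbf{86}, 082001 (2012).
\bibitem{Kumar} S.~Kumar \emph{et al.}, arXiv:2611.20738.
\bibitem{Santos} R.~M.~Santos, F.~Duque, A.~Toubiana, J.~R.~Gair, and D.~Gerosa, arXiv:2612.24908.
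\bibitem{Burnashev} M.~V.~Burnashev, Theory Probab. Appl. \textbf{24}, 107 (1979).
\bibitem{Poor} H.~V.~Poor, IEEE Trans. Inf. Theory \textbf{29}, 677 (1983); S.~Verd\'u and H.~V.~Poor, IEEE Trans. Commun. \textbf{31}, 208 (1983).
\bibitem{Pratt} J.~W.~Pratt, J. Am. Stat. Assoc. \textbf{56}, 549 (1961).
\bibitem{Chow} G.~C.~Chow, Econometrica \textbf{28}, 591 (1960).
\bibitem{Polya} G.~P\'olya, Trans. Am. Math. Soc. \textbf{24}, 312 (1922).
\bibitem{KS} S.~Karlin and W.~J.~Studden, \emph{Tchebycheff Systems: With Applications in Analysis and Statistics} (Interscience, New York, 1966).
\bibitem{IMR} A.~Ghosh \emph{et al.}, Phys. Rev. D \textbf{94}, 021101(R) (2016).
\bibitem{CF} C.~Cutler and \'E.~E.~Flanagan, Phys. Rev. D \textbf{49}, 2658 (1994).
\end{thebibliography}

\end{document}
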